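\documentclass[11pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand\Ac{{\mathcal A}}
\newcommand\Cc{{\mathcal C}}
\newcommand\Dc{{\mathcal D}}
\newcommand\Jc{{\mathcal J}}
\newcommand\Kc{{\mathcal K}}
\newcommand\Lc{{\mathcal L}}
\newcommand\Ab{{\mathbf A}}
\newcommand\Pb{{\mathbf P}}
\newcommand\Tb{{\mathbf T}}
\newcommand\N{{\mathbb N}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\x{\mathbf{x}}
\newcommand\z{\mathbf{z}}
\newcommand\Prob{\mathsf{P}}
\newcommand\tP{\widetilde P}
\newcommand\tT{\widetilde T}
\newcommand\bmu{\boldsymbol{\mu}}
\newcommand\ow{\overline w}
\DeclareMathOperator{\diag}{diag}
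\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\artanh}{artanh}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Globally coupled maps with monotone feedback]{Globally coupled maps with monotone feedback and one-dimensional thermodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the globally coupled fractional linear maps of Bardet, Keller and Zweim\"uller for every continuous non-decreasing feedback, of any strength and shape, in the whole parameter range where the individual maps expand. We show: 1) For analytic feedback, each finite-size system is exponentially mixing with a strictly positive analytic invariant density, and this fails outside that range. 2) The global attractor of the self-consistent Perron-Frobenius operator is an arc, parametrised by the mean field, on which the operator acts as an increasing homeomorphism. All densities converge if and only if there is no interval of equilibria. 3) For analytic feedback, only stable equilibria are charged when the system size tends to infinity. In the bistable case this proves Keller's conjecture that the stable set of the uniform density is the common boundary of the two basins, and the conjecture of Bardet, Keller and Zweim\"uller on the limit of the finite-size invariant measures.
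\end{abstract}

\maketitle

\section{Introduction}

In a system of \emph{globally coupled maps}, $N$ identical units interact only through their \emph{mean field}. For $N\to\infty$ the distribution of the units evolves under a nonlinear \emph{self-consistent Perron-Frobenius operator (PFO)} $\tP$. Simulations going back to Kaneko \cite{Kan} indicate that the resulting motion of the mean field can be very complicated. This does not happen for weakly coupled smooth expanding maps, where one density attracts all others \cite{Kel00}; see \cite{Tan} for a survey. At strong coupling, rigorous results on absolutely continuous states mostly concern the fixed points of $\tP$ and their neighbourhoods. S\'elley \cite{Sel} constructed a system with several invariant densities, Bahsoun and Liverani \cite{BL} developed a bifurcation theory, and Castorrini, Galatolo and Tanzi \cite{CGT1,CGT2} gave criteria for local stability.

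A global picture was obtained by Bardet, Keller and Zweim\"uller \cite{BKZ}. Their units are piecewise fractional linear interval maps $T_r$, which are expanding for $|r|<\frac23$, and the parameter is $r=G(\text{mean field})$. They assume that $G$ is \emph{S-shaped} (odd, with $G'>0$, and $G''(x)<0$ for $x>0$), that $|G|\leq0.4$, that $G'\leq25-50|G|$ (their Assumption~I), and that an associated interval map $H$ is S-shaped as well (their Assumption~II). Under these conditions all finite-size systems are mixing, while $\tP$ has one or three fixed points and each of its orbits converges. When there are three, the uniform density $u_0$ is unstable and the other two are stable. The convergence proof uses a degeneracy which occurs only at $r=0$, so it depends on $u_0$ being the only unstable equilibrium.

Two questions about the bistable case were left open. It is conjectured in \cite{BKZ} that the finite-size invariant measures do not charge $u_0$ in the limit $N\to\infty$; an argument is sketched there for a noisy version of the model. Later Keller \cite[Proposition 3]{Kel10} showed that every density attracted by $u_0$ lies in the closure of at least one of the two stable basins. He conjectured that it always lies in both closures \cite[Remark 1]{Kel10}. This was known for symmetric densities \cite{Kel10} and for a class of analytic ones \cite[Proposition 4]{BKZ}.

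In this paper we keep the monotonicity of $G$, drop all other conditions on its shape and slope, and allow the full range $|G|<\frac23$. The results are as follows.
\begin{description}
\item[Mixing] For analytic $G$, the finite-size systems are exponentially mixing at every coupling strength, with strictly positive analytic invariant densities. The bound $\frac23$ is sharp.
\item[One-dimensional attractor] For continuous $G$, the global attractor of $\tP$ is an arc. On it, the present mean field determines the next one through an increasing homeomorphism. If $G$ is strictly increasing, this dynamics is conjugate to that of the explicit map $H$.
\item[Convergence and basins] All orbits of $\tP$ converge if and only if $H$ has no interval of fixed points. If $H$ has finitely many fixed points, the basin of an unstable equilibrium lies in the boundary of the basin of each neighbour towards which it repels. This contains Keller's conjecture.
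\item[Selection of stable states] For analytic $G$, the finite-size invariant measures concentrate on the stable equilibria as $N\to\infty$. No hyperbolicity of the equilibria is needed. This contains the conjecture of \cite{BKZ}.
\end{description}

For monotone differential equations with scalar positive feedback, Angeli and Sontag \cite{AS} showed that a map like $H$ governs almost all trajectories, under nondegeneracy conditions. Monotonicity alone does not control the remaining ones. What controls all orbits here is a property of the iterated function system by which \cite{BKZ} represent $\tP$. In a logarithmic coordinate the coupling acts by translations, the equilibria become uniform distributions, and their translates are squeezed together in the stochastic order (Lemma~\ref{lem:squeeze}).

Section~\ref{sec:model} contains the model and the statements, and Section~\ref{sec:finite} treats the finite-size systems. In Section~\ref{sec:ifs} we show that the complete orbits of the iterated function system are totally ordered. The consequences for $\tP$ are drawn in Section~\ref{sec:infinite}, and those for the limit $N\to\infty$ in Section~\ref{sec:limit}. No step relies on numerical computation.

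\section{Model and main results}\label{sec:model}

\subsection{The single-site maps}
Let $X:=[-\frac12,\frac12]$ with Lebesgue measure $\lambda$. We write $\Prob(E)$ for the Borel probabilities on $E$ with the weak topology, and $\Dc$ for the probability densities on $X$ with the $L_1$-norm $\|\cdot\|$. For $|r|<2$ the map
\[
g_r(x):=\frac{x+r/4}{1+rx}
\]
is an increasing diffeomorphism of $X$ with inverse $g_{-r}$. The maps of \cite{BKZ} are the compositions of $g_r$ with the doubling map,
\[
T_r(x):=\begin{cases}2g_r(x)+\frac12&\text{if }x<-r/4,\\ 2g_r(x)-\frac12&\text{if }x\geq-r/4.\end{cases}
\]
Their inverse branches and their PFOs are
\[
S_{r,\pm}(z):=g_{-r}\Big(\frac z2\pm\frac14\Big),\qquad P_ru=\sum_\pm(u\circ S_{r,\pm})\,S_{r,\pm}'.
\]
The map $T_r$ is uniformly expanding exactly when $|r|<\frac23$. In this case its unique invariant probability density is
\begin{equation}\label{eq:ur}
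u_r(x)=\frac{\mathrm{const}}{(1-rx)^2-r^2},
\end{equation}
see \cite[Remark 1]{BKZ}.

\subsection{The field and the feedback}
The \emph{field} of $Q\in\Prob(X)$ is $\phi(Q):=\int x\,dQ(x)$. For $u\in L_1$ we put $\phi(u):=\int xu(x)\,dx$. For $\x\in X^N$ we put $\phi(\x):=\phi(\epsilon_N(\x))$, where $\epsilon_N(\x):=\frac1N\sum_i\delta_{x_i}$.

A \emph{feedback function} is any continuous non-decreasing $G:X\to(-\frac23,\frac23)$. For $|r|<\frac23$ let
\[
\psi(r):=\phi(u_r),\qquad H(r):=G(\psi(r)),\qquad F:=\{r:H(r)=r\}.
\]
By \eqref{eq:ur}, $\psi$ is odd and analytic. It is strictly increasing, as we shall see in \S\ref{ss:squeeze}. The set $F$ is compact and non-empty, with extreme points $r_{\min}\leq r_{\max}$. We have $H>\id$ to the left of $r_{\min}$ and $H<\id$ to the right of $r_{\max}$. If $G$ is analytic (by which we always mean real analytic near $X$), then $F$ is finite.

A \emph{gap} is a component of $[r_{\min},r_{\max}]\setminus F$. If $H>\id$ on a gap, we call its left endpoint its \emph{source} and its right endpoint its \emph{target}. If $H<\id$, the roles are exchanged. We write $r\rightsquigarrow r'$ if there is a gap with source $r$ and target $r'$. When $F$ is finite, the attracting fixed points of $H$ are those which are not the source of a gap. They form the set $F_{\mathrm s}$.

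\subsection{The finite-size systems}
The system of size $N$ is the map $\Tb_N:X^N\to X^N$ with $(\Tb_N\x)_i:=T_{G(\phi(\x))}(x_i)$.

\begin{theo}[\textbf{Mixing at every coupling strength}]\label{th:finite}
Let $G:X\to(-2,2)$ be analytic and non-decreasing, and let $N\geq1$.
\begin{enumerate}[1)]
\item If $\max|G|<\frac23$, then $\Tb_N$ has exactly one absolutely continuous invariant probability $\bmu_N$. Its density $h_N$ is analytic and strictly positive on $X^N$, and correlations of H\"older observables decay exponentially.
\item If $\max|G|\geq\frac23$, then $\Tb_N$ has no invariant density which is continuous and strictly positive on $X^N$.
\end{enumerate}
\end{theo}

\subsection{The infinite-size system}
The self-consistent PFO is
\[
\tP:\Dc\to\Dc,\qquad\tP u:=P_{G(\phi(u))}u.
\]
It is continuous, because $(r,u)\mapsto P_ru$ is. Its fixed points, the \emph{equilibria}, are the $u_r$ with $r\in F$. Our main result says that the long-term dynamics of $\tP$ is one-dimensional.

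\begin{theo}[\textbf{The global attractor is an arc}]\label{th:arc}
For every feedback function $G$ there is a compact set $\Ac\subset\Dc$ of convex analytic densities with the following properties.
\begin{enumerate}[1)]
\item $\tP\Ac=\Ac$, and $\sup_{u\in\Kc}\dist(\tP^nu,\Ac)\to0$ for every compact $\Kc\subset\Dc$.
\item The field $\phi$ maps $\Ac$ homeomorphically onto $J:=[\psi(r_{\min}),\psi(r_{\max})]$. It conjugates $\tP|_\Ac$ to an increasing homeomorphism $\Theta$ of $J$.
\item For $r\in[r_{\min},r_{\max}]$,
\[
\sign\big(\Theta(\psi(r))-\psi(r)\big)=\sign\big(H(r)-r\big).
\]
If $G$ is strictly increasing, then $\tP|_\Ac$ is topologically conjugate to the restriction of $H$ to $[r_{\min},r_{\max}]$.
\end{enumerate}
\end{theo}

The arc reduces to a point when there is only one equilibrium. For $r\in F$ let $W(r):=\{u\in\Dc:\tP^nu\to u_r\}$ be the basin of $u_r$. Closures and boundaries of basins are taken in $\Dc$.

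\begin{theo}[\textbf{Long-term behaviour and basins}]\label{th:basins}
Let $G$ be a feedback function.
\begin{enumerate}[1)]
\item Every orbit of $\tP$ approaches the set of equilibria. All orbits converge if and only if $F$ contains no interval of positive length.
\item Suppose that $F$ is finite, for instance that $G$ is analytic.
\begin{enumerate}[a)]
\item If $r\in F_{\mathrm s}$, then $u_r$ is Lyapunov stable and $W(r)$ is open.
\item If $r\rightsquigarrow r'$, then $u_r$ is not Lyapunov stable, and $W(r)\subseteq\partial W(r')$.
\item The open set $\bigcup_{r\in F_{\mathrm s}}W(r)$ is dense in $\Dc$.
\end{enumerate}
\end{enumerate}
\end{theo}

\begin{remark}
The assumption that $G$ is non-decreasing cannot be omitted. There are decreasing analytic $G$ for which $\tP$ has an orbit of period two, see \S\ref{ss:cycle}.
\end{remark}

\subsection{From finite to infinite size}
Let $\pi_N:=\bmu_N\circ\epsilon_N^{-1}$ be the stationary law of the empirical measure.

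\begin{theo}[\textbf{Only stable equilibria survive as $N\to\infty$}]\label{th:limit}
Let $G$ be an analytic feedback function. For every open set $U\subseteq\Prob(X)$ containing $\{u_r\lambda:r\in F_{\mathrm s}\}$,
\[
\limsup_{N\to\infty}\frac1N\log\pi_N\big(\Prob(X)\setminus U\big)<0.
\]
\end{theo}

Call $G$ \emph{bistable} if it is odd, $F=\{-r_*,0,r_*\}$ with $r_*>0$, and $0\rightsquigarrow\pm r_*$. This includes the bistable regime of \cite{BKZ}.

\begin{coro}[\textbf{The bistable case}]\label{cor:bistable}
For a bistable analytic feedback function,
\[
W(0)=\partial W(r_*)=\partial W(-r_*),
\]
and, in the sense of weak convergence of finite-dimensional marginals,
\[
\lim_{N\to\infty}\bmu_N=\tfrac12(u_{-r_*}\lambda)^\N+\tfrac12(u_{r_*}\lambda)^\N.
\]
\end{coro}

\begin{proof}
By Theorem~\ref{th:basins}, the three basins partition $\Dc$ and $W(\pm r_*)$ are open. Hence $\partial W(\pm r_*)\subseteq W(0)$, and part 2b) gives the reverse inclusions. As $G$ is odd, $\Tb_N$ commutes almost everywhere with $\x\mapsto-\x$, so $h_N$ is even. Theorem~\ref{th:limit} therefore yields $\pi_N\to\frac12(\delta_{u_{-r_*}\lambda}+\delta_{u_{r_*}\lambda})$. Likewise $\bmu_N$ is exchangeable, so its $k$-dimensional marginal differs from $\int Q^k\,d\pi_N(Q)$ by at most $k^2/N$ in total variation.
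\end{proof}

\begin{exmp}\label{ex:tanh}
The family $G(x)=A\tanh(Bx/A)$ is treated in \cite{BKZ} for $A\leq0.4$ and $B\leq18$, with numerical verification of the hypotheses. The theorems above apply for all $0<A\leq\frac23$ and $B>0$. If $A\leq0.4$, then $F=\{0\}$ for $B\leq6$, and $G$ is bistable for every $B>6$. If $A^2>\frac{20}{63}$, the bifurcation at $B=6$ is subcritical, and at least three stable equilibria coexist for $B$ slightly below $6$. These facts are proved in \S\ref{ss:tanh}.
\end{exmp}

\begin{remark}
Theorem~\ref{th:limit} does not determine the limiting weights of stable equilibria which are not related by symmetry.
\end{remark}

\section{Proofs: the finite-size systems}\label{sec:finite}

Here and in the following sections, given a feedback function, we fix $r_G$ with $\max|G|<r_G<\frac23$ and put
\[
R:=[-r_G,r_G],\qquad\rho:=\frac{2+r_G}{2(2-r_G)}<1,\qquad q(x):=1-4x^2.
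\]
Direct calculation gives, for $|r|<2$,
\begin{equation}\label{eq:mobius}
g_r'(x)=\frac{1-r^2/4}{(1+rx)^2},\qquad q\circ g_r=q\,g_r',\qquad\partial_rg_r=\frac{q\circ g_r}{4-r^2}.
\end{equation}
Moreover $q(\frac z2\pm\frac14)-\frac12q(z)=(z\mp\frac12)^2\geq0$. It follows that $S=S_{r,\pm}$ satisfies
\begin{equation}\label{eq:branches}
0<S'\leq\rho,\qquad|S''|\leq S',\qquad q\,S'\leq q\circ S\qquad\text{for }r\in R.
\end{equation}
For $v\in\R^N$ we write $\bar v:=\frac1N\sum_iv_i$ and $|v|_N^2:=\frac1N\sum_i|v_i|^2$.

\begin{lemma}[\textbf{Inverse branches}]\label{lem:inverse}
Let $G:X\to(-2,2)$ be analytic and non-decreasing. Then $\Tb_N$ has $2^N$ analytic inverse branches $\Psi_\omega:X^N\to X^N$, $\omega\in\{-,+\}^N$, whose images cover $X^N$. Its PFO is $\Pb f=\sum_\omega(f/\Jc)\circ\Psi_\omega$, where
\[
\Jc(\x)=\Big(1+\frac cN\sum_iq(x_i)\Big)\prod_i2g_r'(x_i),\qquad r=G(\phi(\x)),\quad c=\frac{G'(\phi(\x))}{4-r^2}.
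\]
\end{lemma}

\begin{proof}
By \eqref{eq:mobius}, $\partial_rS_{r,\pm}=-q\circ S_{r,\pm}/(4-r^2)\leq0$. So for $\z\in X^N$ the equation
\[
r=G\Big(\frac1N\sum_iS_{r,\omega_i}(z_i)\Big)
\]
has exactly one solution, which is analytic in $\z$ by the implicit function theorem. Put $\x=\Psi_\omega(\z):=(S_{r,\omega_i}(z_i))_i$. Every $\x\in X^N$ is of the form $\Psi_\omega(\Tb_N\x)$. For interior points $\z$, the $\Psi_\omega(\z)$ are distinct and are exactly the preimages of $\z$. Differentiation gives
\begin{equation}\label{eq:DPsi}
D\Psi_\omega(\z)=\Ab^{-1}\diag\big(S_{r,\omega_i}'(z_i)\big),\qquad(\Ab v)_i:=v_i+c\,q(x_i)\,\bar v,
\end{equation}
and the determinant of this matrix is $1/\Jc(\x)$.
\end{proof}

Assumption~I serves in \cite{BKZ} to bound the Euclidean norm of $\Ab^{-1}$. We use instead a metric in which the coupling is almost non-contracting, whatever its strength.

\begin{lemma}[\textbf{Uniform expansion}]\label{lem:expansion}
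Let $G$ be an analytic feedback function. There are $C,K>0$ and $\vartheta<1$, independent of $N$, such that every composition $\Psi$ of $n$ inverse branches satisfies $|D\Psi\,v|_N\leq C\vartheta^n|v|_N$, and $\log\det D\Psi$ is $KN$-Lipschitz with respect to $|\cdot|_N$.
\end{lemma}

\begin{proof}
For $\varepsilon>0$ define the scalar products
\[
\langle v,v'\rangle_\x:=\frac1N\sum_i\frac{v_iv_i'}{q(x_i)+\varepsilon},
\]
with norms $|\cdot|_\x$. Let $e:=\frac1N\sum_i\varepsilon v_i/(q(x_i)+\varepsilon)$. By the Cauchy-Schwarz inequality, $e^2\leq\varepsilon|v|_\x^2$. Since $0\leq c\leq c_0:=\max G'$,
\[
\langle\Ab v,v\rangle_\x=|v|_\x^2+c\,\bar v(\bar v-e)\geq|v|_\x^2-\frac{ce^2}4\geq\Big(1-\frac{c_0\varepsilon}4\Big)|v|_\x^2.
\]
By \eqref{eq:branches} we have $S'\cdot(q+\varepsilon)\leq q\circ S+\varepsilon$, and hence
\[
\frac{(S')^2}{q\circ S+\varepsilon}\leq\frac\rho{q+\varepsilon}.
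\]
Choose $\varepsilon$ so small that $\vartheta:=\sqrt\rho/(1-c_0\varepsilon/4)\in(0,1)$. Then \eqref{eq:DPsi} gives $|D\Psi_\omega(\z)v|_{\Psi_\omega(\z)}\leq\vartheta|v|_\z$. The first claim follows with $C^2=(1+\varepsilon)/\varepsilon$.

The partial derivatives of $r$ and $c$ with respect to $x_i$ are $O(1/N)$. So those of $\log\Jc$ are bounded by a constant $K_0$ independent of $N$, and $\log\Jc$ is $K_0N$-Lipschitz for $|\cdot|_N$. The chain rule gives the second claim with $K=K_0C/(1-\vartheta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:finite}]
1) We use Ruelle's theorem \cite[Theorem 2.2]{PP}. If $L$ is the transfer operator of a H\"older potential on a one-sided full shift, there are $\beta>0$, a continuous $h>0$ and a probability $m$ such that $\beta^{-n}L^nf\to m(f)h$ uniformly for continuous $f$, and exponentially fast for H\"older $f$.

By Lemmas~\ref{lem:inverse} and \ref{lem:expansion}, the coding $(\omega_j)_{j\geq0}\mapsto\lim_n\Psi_{\omega_0}\circ\dots\circ\Psi_{\omega_n}(0)$ maps the full shift H\"older continuously onto $X^N$. It lifts $\Pb$ to the transfer operator of the potential $-\log\Jc$. Since $\Pb$ preserves integrals, $\beta=1$ and $\Pb^nf\to h_N\int f\,d\lambda^N$ uniformly for continuous $f$, with $h_N$ continuous and strictly positive. The convergence is exponential for H\"older $f$, which gives the decay of correlations. By approximation it holds in $L_1$ for all integrable $f$, which gives uniqueness. The Lipschitz bound of Lemma~\ref{lem:expansion} passes to $\log\Pb^n1$ and to the limit, so
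\begin{equation}\label{eq:hN}
|\log h_N(\x)-\log h_N(\z)|\leq KN\,|\x-\z|_N.
\end{equation}

To prove analyticity, fix $k$ with $C\vartheta^k<\frac12$. Let $\Omega$ be the complex $\delta$-neighbourhood of $X^N$, a convex set. For small $\delta$, each of the finitely many $k$-fold compositions $\Psi$ extends holomorphically to $\Omega$, with $\|D\Psi\|\leq\frac12$ and with $\log\det D\Psi$ holomorphic and Lipschitz. In particular $\Psi(\Omega)\subseteq\Omega$. Summing a geometric series, we get $|\Pb^{kn}1|\leq\mathrm{const}\cdot\Pb^{kn}1(0)$ on $\Omega$, uniformly in $n$. By Montel's theorem, $h_N$ extends holomorphically to $\Omega$.

2) Suppose that $r:=G(\frac12)\geq\frac23$; the case $G(-\frac12)\leq-\frac23$ is analogous. The corner $\mathbf p=(\frac12,\dots,\frac12)$ is fixed by $\Psi_{+\dots+}$, and $\Jc(\mathbf p)=\big(2\frac{2-r}{2+r}\big)^N\leq1$. A continuous, strictly positive invariant density $h$ would satisfy $h(\mathbf p)=\Pb h(\mathbf p)>h(\mathbf p)/\Jc(\mathbf p)\geq h(\mathbf p)$.
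\end{proof}

\section{The iterated function system in a logarithmic coordinate}\label{sec:ifs}

From now on $G$ is a feedback function, not necessarily smooth.

\subsection{Loss of memory}
We first record a standard fact, with the usual coupling proof.

\begin{lemma}[\textbf{Loss of memory}]\label{lem:memory}
For every compact $\Kc\subset\Dc$,
\[
\Delta_n(\Kc):=\sup\big\{\|P_{r_n}\cdots P_{r_1}(u-v)\|:u,v\in\Kc,\ r_i\in R\big\}\longrightarrow0.
\]
\end{lemma}

\begin{proof}
For $a\geq2/(1-\rho)$ let $\Cc_a$ be the set of $C^1$ densities with $|u'|\leq au$. If $u\in\Cc_a$, then $|(P_ru)'|\leq(\rho a+1)P_ru\leq(a-1)P_ru$ by \eqref{eq:branches}, and so $P_ru\geq e^{-a}$. With $\eta:=e^{-a}/a$ it follows that $(P_ru-\eta)/(1-\eta)\in\Cc_a$. By induction, $\Delta_n(\Cc_a)\leq2(1-\eta)^n$. The sets $\Cc_a$ increase to a dense subset of $\Dc$, and $\|P_r\|=1$. The claim follows.
\end{proof}

\subsection{The dual maps}
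Following \cite[Section 4]{BKZ}, which builds on Schweiger's dual systems \cite{Sch}, we consider mixtures of the densities $(1-y^2/4)(1-xy)^{-2}$ of the measures $\lambda\circ g_y^{-1}$, $|y|<2$. We denote this density by $w_\theta$, where
\[
\theta=\ell(y):=\log\frac{2+y}{2-y}\in\R.
\]
In the variable $(1+2x)/(1-2x)$, the map $g_y$ is multiplication by $e^{\ell(y)}$. Hence $g_r$ transports $w_\theta$ to $w_{\theta+\ell(r)}$. Also, the distribution function of $w_\theta$ at $x=s-\frac12$ is $D_\theta(s)=s/(s+e^\theta(1-s))$. Put
\[
\sigma(\theta):=\log\frac{2e^\theta}{1+e^\theta},\qquad\tau(\theta):=\log\frac{1+e^\theta}2.
\]
Then
\[
\sigma\leq\tau,\qquad\sigma'=\frac1{1+e^\theta},\qquad\tau'=1-\sigma',\qquad\tau''=-\sigma''=\sigma'\tau'.
\]
One checks that
\[
D_\theta(\tfrac s2)=\sigma'(\theta)D_{\sigma(\theta)}(s),\qquad1-D_\theta(\tfrac{1+s}2)=\tau'(\theta)\big(1-D_{\tau(\theta)}(s)\big).
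\]
Thus $P_0w_\theta=\sigma'(\theta)w_{\sigma(\theta)}+\tau'(\theta)w_{\tau(\theta)}$. In this coordinate the weights of the two branches are their derivatives.

Let $\sigma_r(\theta):=\sigma(\theta+\ell(r))$, $\tau_r(\theta):=\tau(\theta+\ell(r))$ and
\[
\Lc_r\varphi:=\sigma_r'\cdot\varphi\circ\sigma_r+\tau_r'\cdot\varphi\circ\tau_r.
\]
The dual operator $\Lc_r^*$ acts on compactly supported probabilities $\nu$ on $\R$. Write $w_\nu:=\int w_\theta\,d\nu(\theta)$, and $\nu\oplus a$ for the translate of $\nu$ by $a$. Then
\begin{equation}\label{eq:dual}
P_rw_\nu=w_{\Lc_r^*\nu},\qquad\Lc_s^*\nu=\Lc_r^*\big(\nu\oplus(\ell(s)-\ell(r))\big).
\end{equation}

We write $\nu\preceq\hat\nu$ if $\int\varphi\,d\nu\leq\int\varphi\,d\hat\nu$ for all non-decreasing $\varphi$. Smooth $\varphi$ suffice, and for them all three terms in
\begin{equation}\label{eq:derivative}
(\Lc_r\varphi)'=(\sigma_r')^2\,\varphi'\circ\sigma_r+(\tau_r')^2\,\varphi'\circ\tau_r+\sigma_r'\tau_r'\,(\varphi\circ\tau_r-\varphi\circ\sigma_r)
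\end{equation}
are non-negative. So $\Lc_r^*\nu$ is non-decreasing in $\nu$ and in $r$, as was shown in \cite[Lemma 6]{BKZ}.

The field of $w_\theta$ is $\ow(\theta):=\int g_y\,d\lambda$. By \eqref{eq:mobius}, $\partial_\theta g_y=\frac14q\circ g_y$ and $\partial_\theta^2g_y=-2g_y\,\partial_\theta g_y$. Therefore
\begin{equation}\label{eq:wbar}
\ow'>0,\qquad|\ow''|\leq\ow'.
\end{equation}

\subsection{The IFS: translates of uniform distributions}\label{ss:squeeze}
For $|r|<\frac23$ the fixed points of $\sigma_r$ and $\tau_r$ are
\[
\alpha_r:=\log\frac{2+3r}{2+r}\quad\leq\quad\beta_r:=\log\frac{2-r}{2-3r}.
\]
Both are continuous and strictly increasing in $r$. Let $\mu_r$ be the uniform distribution on $[\alpha_r,\beta_r]$, which is a point mass for $r=0$.

Put $Y:=[\alpha_{-r_G},\beta_{r_G}]$ and $M:=|Y|+2\ell(r_G)$, and let $Y'$ be the closed $M$-neighbourhood of $Y$. For $r\in R$, the maps $\sigma_r$ and $\tau_r$ have slopes in $(0,1)$ and fixed points in $Y$. So they map each of $Y$ and $Y'$ into itself. Fix $\kappa\in(\frac12,1)$ such that
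\[
1-\kappa\leq\sigma_r',\tau_r'\leq\kappa\qquad\text{on $Y'$, for all }r\in R.
\]

\begin{lemma}[\textbf{Squeezing of translates}]\label{lem:squeeze}
For $r\in R$ and $0\leq a\leq M$,
\[
\mu_r\oplus(1-\kappa)a\ \preceq\ \Lc_r^*(\mu_r\oplus a)\ \preceq\ \mu_r\oplus\kappa a.
\]
For $-M\leq a\leq0$ both inequalities are reversed.
\end{lemma}

\begin{proof}
Let $[s,t]:=[\alpha_r+a,\beta_r+a]$ and $\nu:=\Lc_r^*(\mu_r\oplus a)$. The numbers $a_1:=\sigma_r(s)-\alpha_r$ and $a_2:=\tau_r(t)-\beta_r$ lie between $(1-\kappa)a$ and $\kappa a$. It is therefore enough to show that $\nu$ lies between $\mu_r\oplus a_1$ and $\mu_r\oplus a_2$, in one order or the other. For $r=0$ this is clear, since $\nu$ is a mixture of these two point masses.

For $r\neq0$ let $L:=t-s>0$. Since the weights are the derivatives of the branches, $\nu$ has the density
\[
\frac1L\big(1_{[\sigma_r(s),\sigma_r(t)]}+1_{[\tau_r(s),\tau_r(t)]}\big).
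\]
The convex hull of its support is $[\sigma_r(s),\tau_r(t)]$. This interval shares its left endpoint with the support of $\mu_r\oplus a_1$, and its right endpoint with that of $\mu_r\oplus a_2$. Both of these measures have density $1/L$. If $\sigma_r(t)\leq\tau_r(s)$, the density of $\nu$ is at most $1/L$. Integrating from the left and from the right gives $\mu_r\oplus a_1\preceq\nu\preceq\mu_r\oplus a_2$. Otherwise the density is at least $1/L$ on the whole convex hull, and we get the opposite inequalities.
\end{proof}

For $r=0$ the lemma only concerns the supports of the measures. These are what is followed in \cite[Lemma 10]{BKZ}. Taking $a=0$ gives $\Lc_r^*\mu_r=\mu_r$, so $u_r=w_{\mu_r}$. In particular $\psi(r)=\int\ow\,d\mu_r$ is strictly increasing, on all of $(-\frac23,\frac23)$ since $r_G$ may be taken arbitrarily close to $\frac23$.

\subsection{The IFS: complete orbits}
On $\Prob(Y)$, the operator $\tP$ is represented by the continuous map $\widetilde\Lc^*\nu:=\Lc^*_{r(\nu)}\nu$, where $r(\nu):=G(\int\ow\,d\nu)$. By monotonicity, for $s\in R$,
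\begin{equation}\label{eq:trap}
H(s)\geq s\ \text{ and }\ \nu\succeq\mu_s\quad\Longrightarrow\quad r(\nu)\geq s\ \text{ and }\ \widetilde\Lc^*\nu\succeq\mu_s,
\end{equation}
and the same holds with all inequalities reversed. The set $\Dc':=\{w_\nu:\nu\in\Prob(Y)\}$ is compact and convex, and it consists of uniformly bounded, convex, analytic densities. It contains $u_0=1$, and $P_r\Dc'\subseteq\Dc'$ for $r\in R$.

A \emph{complete orbit} is a sequence $(\nu_n)_{n\in\Z}$ in $\Prob(Y)$ with $\nu_{n+1}=\widetilde\Lc^*\nu_n$. Its fields are $\phi_n:=\int\ow\,d\nu_n$, and its parameters are $r_n:=G(\phi_n)$. The aim of this section is the following result.

\begin{prop}[\textbf{Complete orbits do not cross}]\label{prop:order}
Let $(r_n)$ and $(\hat r_n)$ be the parameters of two complete orbits. Then $r_n\leq\hat r_n$ for all $n\in\Z$, or $r_n\geq\hat r_n$ for all $n\in\Z$.
\end{prop}

We begin with the case where one orbit is stationary.

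\begin{lemma}[\textbf{Comparison with equilibria}]\label{lem:compare}
Let $(\nu_n)$ be a complete orbit and $r\in F$. Then $\nu_n\succeq\mu_r$ for all $n$, or $\nu_n\preceq\mu_r$ for all $n$.
\end{lemma}

\begin{proof}
By \eqref{eq:trap}, both relations persist in forward time. So it suffices to show that every $\nu_n$ is comparable with $\mu_r$. Let $a_n$ be the largest and $b_n$ the smallest number such that
\[
\mu_r\oplus a_n\preceq\nu_n\preceq\mu_r\oplus b_n.
\]
Then $-|Y|\leq a_n\leq b_n\leq|Y|$. With $d_n:=\ell(r_n)-\ell(r)$, \eqref{eq:dual} gives
\begin{equation}\label{eq:sandwich}
\Lc_r^*\big(\mu_r\oplus(a_n+d_n)\big)\preceq\nu_{n+1}\preceq\Lc_r^*\big(\mu_r\oplus(b_n+d_n)\big).
\end{equation}
Suppose that $\nu_j$ is not comparable with $\mu_r$. Then neither is any $\nu_n$ with $n\leq j$, and \eqref{eq:sandwich} forces $a_n+d_n<0<b_n+d_n$ for $n<j$. Lemma~\ref{lem:squeeze} yields $a_{n+1}\geq\kappa(a_n+d_n)$ and $b_{n+1}\leq\kappa(b_n+d_n)$. The feedback term $d_n$ cancels in the difference:
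\[
b_{n+1}-a_{n+1}\leq\kappa(b_n-a_n)\qquad(n<j).
\]
As these differences are bounded, $a_j=b_j$. So $\nu_j$ is a translate of $\mu_r$ and hence comparable with it, a contradiction.
\end{proof}

\begin{lemma}[\textbf{Backward limits}]\label{lem:backward}
For a complete orbit, either $(r_n)$ is constant with value in $F$, or all $r_n$ lie in the closure of one gap. In the latter case $r_n\to r$ and $\nu_n\to\mu_r$ as $n\to-\infty$, where $r$ is the source of this gap.
\end{lemma}

\begin{proof}
Let $\underline r:=\inf_nr_n$ and $\overline r:=\sup_nr_n$. We have $\nu_n\succeq(\Lc_{\underline r}^*)^k\nu_{n-k}$ for all $k\geq0$, so $\phi_n\geq\psi(\underline r)$ by Lemma~\ref{lem:memory}. Hence $\underline r\geq H(\underline r)$, and in the same way $\overline r\leq H(\overline r)$. This settles the constant case and shows that $r_{\min}\leq\underline r\leq\overline r\leq r_{\max}$.

Let $\underline r<\overline r$. By Lemma~\ref{lem:compare} and \eqref{eq:trap}, the interval $(\underline r,\overline r)$ does not meet $F$, so it lies in a gap. Assume that $H>\id$ there; the other case is analogous. Then $H(\underline r)=\underline r$, so $r:=\underline r$ is the source. Moreover $\nu_n\succeq\mu_r$ for all $n$. In the notation of the previous proof, $0\leq a_n\leq b_n$ and $d_n\geq0$.

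Suppose that $d_n\geq d>0$ for arbitrarily negative $n$. For these $n$, Lemma~\ref{lem:squeeze} gives $\nu_{n+1}\succeq\mu_r\oplus(1-\kappa)d\succeq\mu_s$, where $s\in(r,\overline r)$ is close to $r$ and independent of $n$. By \eqref{eq:trap}, $r_k\geq s$ for all $k\in\Z$, which contradicts $r=\inf_kr_k$. Thus $d_n\to0$ as $n\to-\infty$. Since $b_{n+1}\leq\kappa(b_n+d_n)$, also $b_n\to0$, and so $\nu_n\to\mu_r$.
\end{proof}

It remains to compare two orbits which leave the same equilibrium. For them we show that a change of parameter in the distant past matters less the earlier it occurs.

\begin{lemma}[\textbf{Response of the field}]\label{lem:response}
Consider complete orbits $(\nu_n)$ and $(\hat\nu_n)$, and let $d_k:=\ell(\hat r_k)-\ell(r_k)$. There are numbers $c_{n,k}>0$, $k<n$, such that
\begin{equation}\label{eq:response}
\hat\phi_n-\phi_n=\sum_{k<n}c_{n,k}\,d_k\qquad(n\in\Z).
\end{equation}
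If both orbits tend to the same $\mu_r$, $r\in F$, in backward time, then there are $\kappa_1<1$ and $k_0\in\Z$ with
\begin{equation}\label{eq:decay}
c_{n,k-1}\leq\kappa_1c_{n,k}\qquad\text{for all }k\leq k_0\text{ and }n>k.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the class of $C^2$ functions on $Y'$ with $\varphi'>0$ and $|\varphi''|\leq a\varphi'$, where $a:=3/(1-\kappa)$. For $\varphi\in\mathcal E$, the three terms $t_1,t_2,t_3$ in \eqref{eq:derivative} satisfy
\[
|t_1'|\leq(\kappa a+2)t_1,\qquad|t_2'|\leq(\kappa a+2)t_2,\qquad|t_3'|\leq t_1+t_2+t_3.
\]
As $\kappa a+3=a$, every $\Lc_s$ with $s\in R$ preserves $\mathcal E$. By \eqref{eq:wbar}, $\mathcal E$ thus contains the functions $\varphi_{n,k}:=\Lc_{r_k}\cdots\Lc_{r_{n-1}}\ow$ for $k\leq n$, where $\varphi_{n,n}:=\ow$.

Fix $n$ and put
\[
E_k:=\int\varphi_{n,k}\,d\hat\nu_k=\phi(P_{r_{n-1}}\cdots P_{r_k}w_{\hat\nu_k}).
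\]
Then $E_n=\hat\phi_n$, and $E_k\to\phi_n$ as $k\to-\infty$ by Lemma~\ref{lem:memory}. By \eqref{eq:dual}, $E_{k+1}=\int\varphi_{n,k}\,d(\hat\nu_k\oplus d_k)$. So $E_{k+1}-E_k=c_{n,k}d_k$ with
\[
c_{n,k}:=\int\varphi_{n,k}'\,d\xi_k>0,\qquad\xi_k:=\int_0^1(\hat\nu_k\oplus td_k)\,dt\in\Prob(Y').
\]
Summation over $k$ gives \eqref{eq:response}.

Under the additional hypothesis, $r_k\to r$ and $\xi_k\to\mu_r$ as $k\to-\infty$. The functions $\varphi\in\mathcal E$ normalised by $\varphi(0)=0$ and $\int\varphi'\,d\mu_r=1$ form a relatively compact subset of $C^1(Y')$. Hence, uniformly in such $\varphi$,
\[
\int\varphi'\,d\xi_k\to1,\qquad\int(\Lc_{r_{k-1}}\varphi)'\,d\xi_{k-1}\to\int(\Lc_r\varphi)'\,d\mu_r.
\]
By Lemma~\ref{lem:squeeze}, $\int\Lc_r\varphi\,d(\mu_r\oplus t)\leq\int\varphi\,d(\mu_r\oplus\kappa t)$ for small $t\geq0$, with equality at $t=0$. Differentiating at $t=0$ gives $\int(\Lc_r\varphi)'\,d\mu_r\leq\kappa$. Apply this to the normalised $\varphi_{n,k}$. Since $\varphi_{n,k-1}=\Lc_{r_{k-1}}\varphi_{n,k}$, we obtain \eqref{eq:decay} for any $\kappa_1\in(\kappa,1)$ and a suitable $k_0$.
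\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:order}]
By Lemma~\ref{lem:backward}, the claim is clear unless both parameter sequences are non-constant and belong to the same gap. In that case \eqref{eq:decay} holds. For $j\leq k_0$ define a function on $\{n:n>j\}$ by
\[
y_j(n):=\frac1{c_{n,j}}\sum_{k\leq j}c_{n,k}d_k.
\]
Then $|y_j|\leq M/(1-\kappa_1)$, and
\[
\hat\phi_n-\phi_n=c_{n,j}\,y_j(n)+\sum_{j<k<n}c_{n,k}d_k.
\]
As $G$ is non-decreasing, $\hat\phi_n\geq\phi_n$ implies $d_n\geq0$. So if $y_j\geq0$, induction gives $d_n\geq0$ for all $n>j$. In the same way, $y_j\leq0$ gives $d_n\leq0$ for all $n>j$.

Suppose that $(d_n)$ has a positive and a negative term. Then $y_j$ takes both signs for all $j$ below some $j_0\leq k_0$. Now
\[
y_j(n)=d_j+\frac{c_{n,j-1}}{c_{n,j}}\,y_{j-1}(n),
\]
and, for these $j$, the last term lies between $\kappa_1\inf y_{j-1}$ and $\kappa_1\sup y_{j-1}$. Hence the oscillations $\osc y_j:=\sup y_j-\inf y_j$ satisfy $\osc y_j\leq\kappa_1\osc y_{j-1}$. They are bounded, so they vanish. But a constant function does not take both signs.
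\end{proof}

\section{Proofs: the infinite-size system}\label{sec:infinite}

\subsection{The attractor}
Let $\Ac:=\bigcap_{n\geq0}\tP^n\Dc'$. As a decreasing intersection of non-empty compact connected sets, $\Ac$ is non-empty, compact and connected. By compactness, $\tP\Ac=\Ac$, and $\Ac$ consists of the densities $w_{\nu_0}$ where $(\nu_n)$ is a complete orbit.

\begin{lemma}[\textbf{Attraction}]\label{lem:attraction}
For every $\varepsilon>0$ there are $\delta>0$ and $k\geq0$ such that $\dist(u,\Dc')\leq\delta$ implies $\dist(\tP^nu,\Ac)\leq\varepsilon$ for all $n\geq k$.
\end{lemma}

\begin{proof}
Choose $k$ such that $\tP^k\Dc'$ lies within $\varepsilon/2$ of $\Ac$. Since $\tP^k$ is continuous and $\Dc'$ is compact, there is a $\delta$ which works for $n=k$. It works for all $n\geq k$, because $\|P_r\|=1$ and $P_r\Dc'\subseteq\Dc'$ imply that the distance to $\Dc'$ does not increase along orbits.
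\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:arc}]
For $u\in\Kc$ we have $\dist(\tP^nu,\Dc')\leq\Delta_n(\Kc\cup\{1\})$. So 1) follows from Lemmas~\ref{lem:memory} and \ref{lem:attraction}.

Take two complete orbits. By Proposition~\ref{prop:order}, the $d_k$ in \eqref{eq:response} are all non-negative or all non-positive. If $\phi_0=\hat\phi_0$, then $d_k=0$ for all $k<0$, and Lemma~\ref{lem:memory} gives $w_{\nu_0}=w_{\hat\nu_0}$. If $\phi_0<\hat\phi_0$, then all $d_k\geq0$ and $d_k>0$ for some $k<0$, so $\phi_1<\hat\phi_1$. Thus $\phi$ is a homeomorphism from $\Ac$ onto a compact interval, and $\tP$ induces a strictly increasing map $\Theta$ of this interval onto itself. The set $\Ac$ contains all equilibria, so the fixed points of $\Theta$ are the $\psi(r)$ with $r\in F$. The endpoints of the interval are among them. This proves 2).

Let $(r,r')$ be a gap and $x\in(\psi(r),\psi(r'))$. A complete orbit with $\phi_0=x$ has $\phi_n=\Theta^n(x)\in(\psi(r),\psi(r'))$, and so $r_n\in[r,r']$. The sequence $(r_n)$ is not constant, for otherwise $w_{\nu_0}$ would be an equilibrium by Lemma~\ref{lem:memory}. By Lemma~\ref{lem:backward}, $\Theta^n(x)$ tends to the field of the source as $n\to-\infty$. This gives the sign rule in 3).

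If $G$ is strictly increasing, then $H$ and $\psi^{-1}\circ\Theta\circ\psi$ are increasing homeomorphisms of $[r_{\min},r_{\max}]$ with the same fixed points and the same direction of motion. On each gap they are conjugate by an increasing homeomorphism, obtained by matching fundamental domains. Together with the identity on $F$, these maps form an increasing bijection of the interval. It is the required conjugacy.
\end{proof}

\subsection{Preimages and basin boundaries}
The remaining ingredient of Theorem~\ref{th:basins} is the following.

\begin{prop}[\textbf{Closures of basins}]\label{prop:closure}
Let $r,r'\in F$.
\begin{enumerate}[a)]
\item If $u_r\in\overline{W(r')}$, then $W(r)\subseteq\overline{W(r')}$.
\item If $F$ contains the interval between $r$ and $r'$, then $\overline{W(r)}=\overline{W(r')}$.
\end{enumerate}
\end{prop}

We shall change the end of a long orbit segment without changing its earlier fields. Perturbations which preserve finitely many fields also appear in the proof of \cite[Proposition 3]{Kel10}. Here we need bounds that do not depend on the length of the segment. The first few steps of an orbit are handled separately, by the next lemma.

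\begin{lemma}[\textbf{Openness}]\label{lem:open}
The map $\tP:\Dc\to\Dc$ is open.
\end{lemma}

\begin{proof}
Let $u\in\Dc$ and $r:=G(\phi(u))$. Put $p_\pm:=(u\circ S_{r,\pm})S_{r,\pm}'/P_ru$, with $p_\pm:=\frac12$ where $P_ru=0$. For $s\in R$ and $v\in\Dc$ let $V(s,v)\in\Dc$ be the density of $\sum_\pm(p_\pm v\lambda)\circ S_{s,\pm}^{-1}$. Then $V$ is continuous, $P_sV(s,v)=v$, and $V(r,\tP u)=u$. The field $\phi(V(s,v))$ is non-increasing in $s$. So the equation $s=G(\phi(V(s,v)))$ has a unique solution $s(v)\in R$, which is continuous in $v$ by uniqueness and compactness. Thus $v\mapsto V(s(v),v)$ is a continuous right inverse of $\tP$ that sends $\tP u$ to $u$.
\end{proof}

Put $\eta:=\frac14(1-\rho)(\frac12-\psi(r_G))>0$.

\begin{lemma}[\textbf{Backward steering}]\label{lem:steer}
Let $0<\delta<\eta/8$. Suppose that $x_0,\dots,x_n\in\psi(R)$ and $f_0,\dots,f_n\in\Dc$ satisfy, with $r_k:=G(x_k)$,
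\[
|x_{k+1}-x_k|\leq\eta,\qquad f_{k+1}=P_{r_k}f_k,\qquad|\phi(f_k)-x_k|\leq\delta.
\]
Then for every $z\in\Dc$ with $\|z-f_n\|\leq\delta$ there is $v\in\Dc$ with $\tP^nv=z$ and $\|v-f_0\|\leq32\,\delta/\eta$.
\end{lemma}

\begin{proof}
The branch $S_{r,\pm}$ fixes $\pm\frac12$ and has slope at most $\rho$. Hence
\[
S_{r,-}(x)\leq x-(1-\rho)(\tfrac12+x),\qquad S_{r,+}(x)\geq x+(1-\rho)(\tfrac12-x).
\]
The images of a density $e\in\Dc$ under these two branches are $P_r$-preimages of $e$, and so are their convex combinations. Thus $e$ has a $P_r$-preimage in $\Dc$ with any prescribed field $m$ such that
\begin{equation}\label{eq:onestep}
|m-\phi(e)|\leq(1-\rho)\big(\tfrac12-|\phi(e)|\big).
\end{equation}

We use this freedom for a small part of the mass. Let $\varepsilon:=8\delta/\eta<1$ and define, with $0/0:=0$,
\[
b_n:=(1-\varepsilon)\min(f_n,z),\qquad b_k:=f_k\cdot\frac{b_{k+1}}{f_{k+1}}\circ T_{r_k}\quad(k<n).
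\]
Then $P_{r_k}b_k=b_{k+1}$ and $0\leq b_k\leq(1-\varepsilon)f_k$. All $b_k$ have the same integral $1-\varepsilon'$, where $\varepsilon\leq\varepsilon'\leq\varepsilon+\delta\leq2\varepsilon$. In particular $\|(1-\varepsilon)f_k-b_k\|\leq\delta$, and so
\[
|\phi(b_k)-(1-\varepsilon')x_k|=\Big|\int(x-x_k)\,b_k(x)\,dx\Big|\leq2\delta.
\]
Put $e_n:=(z-b_n)/\varepsilon'\in\Dc$ and $m_n:=\phi(e_n)$, and let $m_k:=(x_k-\phi(b_k))/\varepsilon'$ for $k<n$. The last estimate and $|\phi(z)-x_n|\leq2\delta$ give $|m_k-x_k|\leq4\delta/\varepsilon=\eta/2$ for all $k\leq n$. Therefore
\[
|m_k-m_{k+1}|\leq2\eta\leq(1-\rho)\big(\tfrac12-|m_{k+1}|\big).
\]
By \eqref{eq:onestep} we can choose, successively, $e_{n-1},\dots,e_0\in\Dc$ with $P_{r_k}e_k=e_{k+1}$ and $\phi(e_k)=m_k$. The densities $v_k:=b_k+\varepsilon'e_k$ have $\phi(v_k)=x_k$ for $k<n$, so $\tP v_k=v_{k+1}$. Finally $v_n=z$, and $\|v_0-f_0\|\leq2\varepsilon'\leq32\,\delta/\eta$.
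\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:closure}]
a) Let $u\in W(r)$. Fix $j$ so large that the fields $x_k$ of $f_k:=\tP^{j+k}u$ lie in $\psi(R)$ and satisfy $|x_{k+1}-x_k|\leq\eta$ for all $k\geq0$. Given a small $\delta$, choose $z\in W(r')$ and $n$ such that $z$ and $f_n$ are within $\delta/2$ of $u_r$. Lemma~\ref{lem:steer} provides a point of $W(r')$ within $32\delta/\eta$ of $f_0$. Hence $\tP^ju\in\overline{W(r')}$. Since $\tP^j$ is open and $\tP^{-j}W(r')=W(r')$, it follows that $u\in\overline{W(r')}$.

b) Let $r_k:=r+k(r'-r)/n$ and $x_k:=\psi(r_k)$, so that $G(x_k)=r_k$. Let $f_0:=u_r$ and $f_{k+1}:=P_{r_k}f_k$. Looking back at most $j$ steps and using $P_{r_i}u_{r_i}=u_{r_i}$, we find for every $j$ that
\[
\max_{k\leq n}\|f_k-u_{r_k}\|\leq\Delta_j(\Dc')+j\max_{i<n}\|u_{r_{i+1}}-u_{r_i}\|.
\]
So the left side tends to $0$ as $n\to\infty$. Lemma~\ref{lem:steer} with $z=u_{r'}$ gives $u_r\in\overline{W(r')}$. The roles of $r$ and $r'$ can be exchanged, and a) completes the proof.
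\end{proof}

\subsection{The asymptotics of all densities}

\begin{proof}[Proof of Theorem~\ref{th:basins}]
Given $u\in\Dc$, let $x_n\in J$ be the field of a point of $\Ac$ nearest to $\tP^nu$. Since $\tP$ is continuous and $\Ac$ is compact, the error $|x_{n+1}-\Theta(x_n)|$ is uniformly small whenever $\tP^nu$ and $\tP^{n+1}u$ are close enough to $\Ac$. In particular it tends to $0$.

1) Let $\liminf x_n<c<\limsup x_n$. If $\Theta(c)>c$, then for large $n$ the inequality $x_n\geq c$ implies $x_{n+1}\geq c$, which is impossible. The case $\Theta(c)<c$ is excluded in the same way. So either $(x_n)$ converges, necessarily to a fixed point of $\Theta$, or $[\liminf x_n,\limsup x_n]$ is an interval of fixed points. By Theorem~\ref{th:arc}, the orbit approaches the set of equilibria, and it converges if $F$ contains no interval.

Conversely, let $[r,r']\subseteq F$ with $r<r'$. By Proposition~\ref{prop:closure}, $W(r)$ and $W(r')$ have the same closure $E$, which is a complete metric space. For $s\in\{r,r'\}$ and $j\geq1$, the set
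\[
\{u\in E:\|\tP^nu-u_s\|<1/j\text{ for some }n\geq j\}
\]
is open in $E$, and dense because it contains $W(s)$. By Baire's theorem some $u$ lies in all these sets. Its orbit accumulates at both $u_r$ and $u_{r'}$.

2a) For small $\varepsilon$, $\Theta$ moves every point $x\neq\psi(r)$ of $J_\varepsilon:=\{x\in J:|x-\psi(r)|\leq\varepsilon\}$ strictly closer to $\psi(r)$. So $\Theta(J_\varepsilon)\subseteq J_{\varepsilon'}$ for some $\varepsilon'<\varepsilon$. By Lemma~\ref{lem:attraction}, and by continuity for the first $k$ steps, the whole orbit of $u$ is as close to $\Ac$ as we wish if $u$ is close enough to $u_r$. Then $x_0\in J_\varepsilon$ and all errors are below $\varepsilon-\varepsilon'$, so $x_n\in J_\varepsilon$ for all $n$. This proves Lyapunov stability. By 1), $W(r)$ contains a neighbourhood of $u_r$, and hence it is open.

2b) By Theorem~\ref{th:arc}, the open subarc of $\Ac$ between $u_r$ and $u_{r'}$ lies in $W(r')$. So $u_r$ is not Lyapunov stable, and $u_r\in\overline{W(r')}$. Proposition~\ref{prop:closure} gives $W(r)\subseteq\overline{W(r')}\setminus W(r')$.

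2c) A chain $r\rightsquigarrow r'\rightsquigarrow\cdots$ is monotone, so it can be continued until it ends in $F_{\mathrm s}$. The claim follows from 1) and 2b).
\end{proof}

\section{Proofs: the passage to infinite size}\label{sec:limit}

Let $G$ be an analytic feedback function. We study subsequential large deviation limits of the $\pi_N$, and we use that the stationary fluxes into and out of a set are equal. Both ideas are known for random processes, see \cite{BS,Puh}. In our deterministic setting the limits come from \eqref{eq:hN}, and Theorem~\ref{th:arc} tells us which sets to use.

Define $\tT Q:=Q\circ T_{G(\phi(Q))}^{-1}$ on $\Prob(X)$. We identify $u\in\Dc$ with $u\lambda$, so that $\tT$ extends $\tP$. Since $\epsilon_N\circ\Tb_N=\tT\circ\epsilon_N$, each $\pi_N$ is $\tT$-invariant. The map $(r,x)\mapsto T_r(x)$ is continuous off the line $x=-r/4$. Hence $\tT$ is weakly continuous at every non-atomic $Q$; compare \cite[Lemma 1]{BKZ}.

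\subsection{Rate functions}
We metrise $\Prob(X)$ by the quadratic Wasserstein distance. The distance between $\epsilon_N(\x)$ and $\epsilon_N(\z)$ is then the minimum of $|\x-\z'|_N$ over all rearrangements $\z'$ of $\z$. By uniqueness, $h_N$ is invariant under permutations of the coordinates. So \eqref{eq:hN} allows us to write
\[
h_N=\exp(-N\,V_N\circ\epsilon_N),
\]
where $V_N$ is $K$-Lipschitz on the empirical measures. We extend it to $\Prob(X)$ with the same constant. As $h_N$ takes the value $1$, we have $|V_N|\leq K$. By the Arzel\`a-Ascoli theorem, every sequence of sizes tending to infinity has a subsequence along which $V_N\to V$ uniformly. Fix such a subsequence.

Let $\Ent(u):=\int u\log u\,d\lambda$ for $u\in\Dc$, and $\Ent:=\infty$ on all other measures. Sanov's theorem \cite[Theorem 6.2.10]{DZ} states that the laws $\lambda^N\circ\epsilon_N^{-1}$ satisfy the large deviation principle with the lower semicontinuous rate function $\Ent$. The density of $\pi_N$ with respect to this law is $e^{-NV_N}$. Covering the compact space $\Prob(X)$ by small balls, we obtain along our subsequence, with $I:=\Ent+V$,
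\begin{equation}\label{eq:ldp}
-\inf_{E^\circ}I\leq\liminf\frac1N\log\pi_N(E)\leq\limsup\frac1N\log\pi_N(E)\leq-\inf_{\overline E}I
\end{equation}
for all Borel sets $E$. In particular $I\geq0$. The set $Z:=\{I=0\}\subseteq\Dc$ is non-empty and compact in $\Prob(X)$, and $\pi_N(E)$ decays exponentially whenever $\overline E\cap Z=\emptyset$.

\begin{lemma}[\textbf{The zeros lie on the attractor}]\label{lem:zeros}
We have $I\circ\tT\leq I$ and $Z\subseteq\Ac$.
\end{lemma}

\begin{proof}
Let $I(Q)<\infty$, and let $E$ be a closed neighbourhood of $\tT Q$. Then $\tT^{-1}E$ is a neighbourhood of $Q$ with the same $\pi_N$-measure as $E$. So $\inf_EI\leq I(Q)$ by \eqref{eq:ldp}. Shrinking $E$ gives $I(\tT Q)\leq I(Q)$. In particular $\tT Z\subseteq Z$.

The set $\tT Z$ is compact. If $Q\notin\tT Z$, choose a closed neighbourhood $E$ of $Q$ disjoint from $\tT Z$. Since $\tT$ is continuous at the points of $Z$, the closure of $\tT^{-1}E$ misses $Z$. So $\pi_N(E)$ decays exponentially, and $I(Q)>0$. Thus $\tP Z=Z$.

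Next we show that $Z$ is compact in $L_1$. For $u\in Z$ let $u^{(k)}$ be obtained by averaging $u$ over $k$ intervals of equal length. Its Wasserstein distance from $u$ is at most $1/k$. Pinsker's inequality and $I(u)\leq I(u^{(k)})$ give
\[
\tfrac12\|u-u^{(k)}\|^2\leq\int u\log\frac u{u^{(k)}}\,d\lambda=\Ent(u)-\Ent(u^{(k)})\leq V(u^{(k)})-V(u)\leq\frac Kk.
\]
Hence $Z$ is totally bounded in $L_1$, and it is also closed. As $Z=\tP^nZ$ for all $n$, part 1) of Theorem~\ref{th:arc} yields $Z\subseteq\Ac$.
\end{proof}

\subsection{Balance of fluxes}

\begin{proof}[Proof of Theorem~\ref{th:limit}]
We first show that $I(z)>0$ for every $z\in\Ac$ which is not an equilibrium. Let $x:=\phi(z)$ and assume $\Theta(x)>x$; the other case is analogous. Choose $c\in(x,\Theta(x))$, so that $\Theta(c)>c$, and let $E:=\{Q:\phi(Q)\geq c\}$. By invariance,
\[
\pi_N(E\setminus\tT^{-1}E)=\pi_N(\tT^{-1}E\setminus E).
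\]
A point $Q\in Z$ in the closure of $E\setminus\tT^{-1}E$ would satisfy $\phi(Q)\geq c\geq\phi(\tT Q)$. But $Q\in\Ac$, so $\phi(\tT Q)=\Theta(\phi(Q))\geq\Theta(c)>c$. Hence there is no such point, and the left side decays exponentially. The set on the right is a neighbourhood of $z$. By \eqref{eq:ldp}, $I(z)>0$.

Now let $r\rightsquigarrow r'$, and take $z$ in the open subarc of $\Ac$ between $u_r$ and $u_{r'}$. Its backward iterates $z_{-n}\in\Ac$ tend to $u_r$. The function $I$ is $L_1$-continuous on the uniformly bounded set $\Ac$. By Lemma~\ref{lem:zeros},
\[
I(u_r)=\lim_{n\to\infty}I(z_{-n})\geq I(z)>0.
\]
Thus $Z\subseteq\{u_r:r\in F_{\mathrm s}\}$, and $\pi_N(\Prob(X)\setminus U)$ decays exponentially along our subsequence. Since every sequence of sizes has such a subsequence, the upper limit in the theorem cannot be zero.
\end{proof}

\appendix

\section{Some explicit computations}

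\subsection{The feedback functions of Example~\ref{ex:tanh}}\label{ss:tanh}
For $0<r<A$, the sign of $H(r)-r$ is that of $B-\chi(r)$, where
\[
\chi(r):=\frac{A\artanh(r/A)}{\psi(r)}.
\]
Clearly $\chi(r)\to\infty$ as $r\to A$. Put $p:=r^2$ and
\[
D(x):=\big(1-p(1+x)^2\big)\big(1-p(1-x)^2\big),\qquad m(p):=\frac{\int x^2D^{-1}\,d\lambda}{\int D^{-1}\,d\lambda}.
\]
By \eqref{eq:ur}, $u_r$ is proportional to $(1-p+px^2+2rx)/D$. As $D$ is even,
\[
\psi(r)=\frac{2r\,m}{1-p+pm}.
\]
Since $m=\frac1{12}+\frac p{90}+O(p^2)$, we get
\begin{equation}\label{eq:chi}
\chi(r)=6\Big(1+\Big(\frac1{3A^2}-\frac{21}{20}\Big)r^2+O(r^4)\Big).
\end{equation}

If $A^2>\frac{20}{63}$, then $\inf\chi<6$. For $\inf\chi<B<6$, the function $H-\id$ is negative near both ends of $(0,A)$ and positive somewhere in between. So $F_{\mathrm s}$ contains $0$, a positive point and its negative.

Now let $A\leq0.4$. By \eqref{eq:chi} it suffices to show that $\chi$ is strictly increasing. The quotient $m'/m$ is the difference of two averages of $\Lambda:=-\partial_p\log D$, which is even and convex in $x$. Hence
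\[
\frac{m'}m\leq\Lambda(\tfrac12)-\Lambda(0)=\frac9{4-9p}+\frac1{4-p}-\frac2{1-p}.
\]
For $p\leq0.16$ it follows that
\begin{align*}
\frac d{dp}\log\frac{\psi(r)}r&=\frac{m'}m\cdot\frac{1-p}{1-p+pm}+\frac{1-m}{1-p+pm}\\
&\leq\frac9{4-9p}+\frac1{4-p}-\frac1{1-p}\leq\frac9{4-9p}-\frac34\leq\frac32+8p.
\end{align*}
On the other hand, with $t:=r/A$, the power series shows $(1-t^2)\artanh t\leq t-\frac23t^3$. Since $3A^2<\frac12$,
\[
\frac d{dp}\log\frac{\artanh t}t=\frac1{2p}\Big(\frac t{(1-t^2)\artanh t}-1\Big)\geq\frac1{3A^2-2p}\geq2+8p.
\]
So $\frac d{dp}\log\chi\geq\frac12$.

\subsection{A two-cycle for decreasing feedback}\label{ss:cycle}
Fix $0<r<\frac23$. The maps $\sigma_r$ and $\tau_r$ send $[-\ell(r),0]$ into $[0,\ell(r)]$. So $\Lc_r^*$, followed by the reflection $\theta\mapsto-\theta$, is a continuous affine self-map of $\Prob([-\ell(r),0])$ and has a fixed point $\nu$. As $\sigma_r(0)>0$, this is not the point mass at $0$. Thus $v:=w_\nu$ has $\phi(v)<0$. Since $w_{-\theta}(x)=w_\theta(-x)$, the reflected density $\check v(x):=v(-x)$ satisfies $P_rv=\check v$, and by symmetry $P_{-r}\check v=v$. Choose $A\in(r,\frac23)$ and $B>0$ such that $G(x):=-A\tanh(Bx/A)$ has $G(\phi(v))=r$. Then $\tP$ exchanges $v$ and $\check v$.

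\end{document}
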